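\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{main_thm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\TM}{\mathfrak{T}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ho}{\mathrm{ho}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\map}{\mathrm{map}}
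\newcommand{\sk}{\mathrm{sk}}

\begin{document}

\title[Stable Morita equivalence of finite categories]{Stable Morita equivalence of finite categories is not recursively enumerable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent Helmstutler asked for a complete description of the pairs of small categories whose diagrams have the same homotopy theory in every semi-stable model category. We prove that no description by finitely checkable data exists, even for finite monoids. To each Turing machine we attach, by an algorithm, two finite monoids with isomorphic integral monoid rings. If the machine runs forever, they have equivalent categories of diagrams in every additive $\infty$-category. If it halts, then even the triangulated homotopy categories of their diagrams of spectra are inequivalent. The obstruction is built from the iterates of the Adams self-map.
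\end{abstract}

\maketitle


\section{Introduction}

\subsection{Background}

Write $[\mcA,\mcC]$ for the category of functors from $\mcA$ to $\mcC$. Two very different small categories $\mcA$ and $\mcB$ can satisfy $[\mcA,\mcC]\simeq[\mcB,\mcC]$ for all abelian $\mcC$. Pirashvili \cite{Pi} proved this for finite based sets on one side and finite sets with surjections on the other, and S{\l}omi\'nska \cite{Sl} placed his theorem in a general Morita theory. Helmstutler \cite{H1,H2} showed that such equivalences persist in homotopy theory. He introduced \emph{semi-stable} model categories, which include abelian categories and suitable models of spectra, and he proved that a combinatorial structure on $(\mcB,\mcA)$, that of a \emph{conjugate pair}, gives a Quillen equivalence for every semi-stable $\mcC$.

His paper \cite{H1} ends with two problems. The first is to characterize all pairs for which such an equivalence holds. The second is to replace the free bimodule of a conjugate pair by a projective generator, as in classical Morita theory.

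Later work has found more sufficient conditions. Lack and Street \cite{LS} gave a combinatorial framework containing both Pirashvili's theorem and the Dold--Kan correspondence. Walde \cite{Wa} proved homotopy coherent theorems of this type for additive $\infty$-categories. Groth and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS} lifted equivalences from tilting theory to all stable homotopy theories. For finite categories, each of these conditions asks for a finite amount of structure, which can be checked mechanically. The Morita theory of Schwede and Shipley \cite{SS} gives an exact criterion for spectra, namely the existence of an invertible spectral bimodule. But such a bimodule involves infinitely many coherences.

In algebra, finite data are enough. As Lack and Street point out, equivalence for all idempotent complete additive categories is detected by abelian groups. For finite categories it is therefore witnessed by a Morita context between two rings of finite rank over $\bbZ$. One might expect the same to be true in the semi-stable setting, perhaps after finitely many obstructions have been checked. We show that it is not. We regard a monoid as a category with one object, and write $\Sp$ for the $\infty$-category of spectra and $\bbS$ for the sphere spectrum.

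\begin{mainthm}
There is an algorithm that assigns to each Turing machine $\TM$ two finite monoids $M$ and $M'$ with the following properties.
\begin{enumerate}
\item[(a)] The rings $\bbZ M$ and $\bbZ M'$ are isomorphic.
\item[(b)] If $\TM$ never halts, then $\bbS[M]\simeq\bbS[M']$ as associative ring spectra, and $[M,\mcC]\simeq[M',\mcC]$ for every additive $\infty$-category $\mcC$.
\item[(c)] If $\TM$ halts, then $\ho[M,\Sp]$ and $\ho[M',\Sp]$ are not equivalent as triangulated categories.
\end{enumerate}
\end{mainthm}

Consequently the pairs in Helmstutler's first problem cannot be recursively enumerated. Every sufficient condition that can be verified from a finite certificate misses some of them, however large the certificates are allowed to be (Corollary~\ref{no_criterion}). The same is true for the single question of whether two categories of diagrams of spectra are Quillen equivalent. As for the second problem, an invertible bimodule over $\bbZ$ does not guarantee any stable equivalence, even if it is free of rank one on both sides. The first Postnikov stage of $\bbS$ at which the two monoid rings differ has no computable bound (Corollary~\ref{no_bound}).

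Manolescu and Rozenblyum \cite{MR} and Rivera \cite{Ri} have recently proved that quasi-isomorphism and derived Morita equivalence are undecidable for semifree dg algebras. Those algebras have infinite rank, and the difficulty comes from decision problems for finitely presented algebras or groups. Our ring spectra are finite wedges of copies of $\bbS$, are given by multiplication tables, and become isomorphic over $\bbZ$. In the other direction, stable homotopy equivalence of finite simplicial sets is decidable \cite{Si}.

The proof borrows several ideas. Undecidable information was placed in the high degree homology of a finite object by Anick \cite{An}. For the use of letter-to-letter automata in undecidability proofs, see Gillibert \cite{Gi}. We adapt the standard argument that a local algebra has only trivial tilting complexes (see \cite{RZ}), and the counting argument behind Miyata's theorem \cite{Mi} that a short exact sequence of finite modules splits if its middle term is isomorphic to the sum of its ends. The two main inputs from homotopy theory are Lurie's stable Dold--Kan correspondence \cite{HA} and the Adams self-map of a Moore space \cite{Ad}.

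\subsection{Organization of the paper}

Section~\ref{prelim_sect} fixes conventions. In Section~\ref{monoid_sect} we attach two monoids to an extension of finite based sets with a monoid action, and show that their stable homotopy categories detect whether the extension splits stably. Section~\ref{real_sect} obtains such extensions from mapping cones. This reduces the theorem to finding a map of finite diagrams that is stably null exactly when a given machine runs forever.

Section~\ref{machine_sect} constructs a finite category and two modules whose extensions in degrees $n$ and $n+1$ record whether the machine has halted by time $n$. In Section~\ref{obstruction_sect} we pair the extension at time $4j$ with an iterate of the Adams map, and sum over all $j$. The sum is a geometric series, and for this reason it is represented by a single map of finite diagrams. Section~\ref{main_sect} assembles the proof and draws the consequences.


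\section{Categorical Preliminaries}\label{prelim_sect}

\subsection{Monoid rings and semi-stable model categories}

We use the language of \cite{HTT,HA}. The smash product of spectra is written $\otimes$, mapping spectra are written $\map$, and $[Z,Z']=\pi_0\map(Z,Z')$ for two modules $Z$ and $Z'$. All modules are left modules and all diagrams are covariant. Passing to opposite monoids gives the variance used in \cite{H1}.

\begin{conv}
A \emph{ground ring} is a connective commutative ring spectrum $k$ with $\pi_0k=\bbZ$ and with every $\pi_ik$ finitely generated. For a monoid $M$ we put $k[M]=k\otimes\Sigma^\infty M_+$. For a based set $Z$ we put $k\{Z\}=k\otimes\Sigma^\infty Z$.
\end{conv}

The main examples are $\bbS$ and its truncations $\tau_{\le n}\bbS$, including $\tau_{\le0}\bbS=\bbZ$. We identify $[M,\Mod(k)]$ with $\Mod(k[M])$.

\begin{lemma}\label{all_additive}
If $\bbS[M]\simeq\bbS[M']$ as associative ring spectra, then $[M,\mcC]\simeq[M',\mcC]$ for every additive $\infty$-category $\mcC$.
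\end{lemma}

\begin{proof}
After enlarging the universe, the Yoneda embedding makes $\mcC$ a full subcategory of the presentable stable $\infty$-category $\mcC'$ of functors $\mcC^\op\to\Sp$ that preserve finite products (see \cite[Section 2]{GGN}). An action of $M$ on an object of $\mcC'$ is the same as an $\bbS[M]$-module structure. So there is an equivalence $[M,\mcC']\simeq[M',\mcC']$ that preserves underlying objects, and it restricts to $\mcC$.
\end{proof}

The $\infty$-category underlying a semi-stable model category is additive, as one sees by applying the Lower Triangular Axiom of \cite{H1} to the identity and shear matrices. Passing to underlying $\infty$-categories commutes with forming diagrams \cite[Theorem 7.9.8]{Ci}. The lemma therefore gives an equivalence of homotopy theories for every semi-stable model category. For combinatorial model categories, such as diagrams of symmetric spectra, an equivalence of homotopy theories is the same as a zigzag of Quillen equivalences; see \cite{Du} and \cite[Remark A.3.7.7]{HTT}.

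\subsection{Based categories}

A \emph{based category} $\mcA$ is a category enriched in based sets. It is \emph{finite} if it has finitely many morphisms. It is \emph{nilpotent} if its identities are nonzero and every sufficiently long composite of non-identity morphisms is zero. In that case a composite of non-identities is never an identity. A \emph{based monoid} is a based category with one object.

A \emph{space} will mean a based simplicial set. An $\mcA$\emph{-set} or $\mcA$\emph{-space} is a functor from $\mcA$ to based sets or to spaces that preserves zero maps. It is \emph{finite} if it has finitely many nondegenerate simplices.

Zero-preserving functors from $\mcA$ to symmetric spectra, with the objectwise stable equivalences, present the stable $\infty$-category $\Mod(\mcA)$ of modules over the spectral category $\Sigma^\infty\mcA$ \cite{SS}. We write $\Mod_k(\mcA)$ for its $k$-linear version. An $\mcA$-space gives an object of $\Mod(\mcA)$, denoted by the same letter, and inclusions of $\mcA$-spaces give cofiber sequences. If $Z$ is objectwise $a$-connective and $Z'$ has homotopy only in degrees $\le b$, then $\map_\mcA(Z,Z')$ has homotopy only in degrees $\le b-a$.

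A map $f:Z\to Z'$ in $\Mod(\mcA)$ \emph{vanishes over} $k$ if $k\otimes f$ is null in $\Mod_k(\mcA)$. Equivalently, $Z\to Z'\to k\otimes Z'$ is null in $\Mod(\mcA)$.

\subsection{Simplicial objects}

We need the stable Dold--Kan correspondence \cite[Theorem 1.2.4.1 and the remarks after it]{HA}. It says that sending a simplicial object $H_\bullet$ of a stable $\infty$-category to the sequence of realized skeleta
\[
\sk_0H\to\sk_1H\to\sk_2H\to\cdots
\]
is an equivalence from simplicial objects to sequences. Each $\sk_nH$ is a finite colimit, so it is preserved by exact functors. The colimit of the sequence is the realization $|H_\bullet|$, and $\sk_nH/\sk_{n-1}H\simeq\Sigma^nN_nH$, where $N_nH$ is the normalized summand of $H_n$. For simplicial spectra, $\pi_jN_*H$ is the normalized complex of $\pi_jH_\bullet$.

For a space or an $\mcA$-space $Z$, let $Z_\bullet$ denote the simplicial object $[n]\mapsto\Sigma^\infty Z_n$. Its sequence is the usual skeletal filtration of $\Sigma^\infty Z$. We write $CU=U\wedge\Delta^1$ for the cone on a space $U$, and $\Sigma U=CU/U$.

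\begin{lemma}\label{cellular}
Let $U$ be a finite space and $H_\bullet$ a simplicial connective spectrum. A map $U_\bullet\to H_\bullet$ whose realization is null extends over $(CU)_\bullet$.
\end{lemma}

\begin{proof}
Let $R(U)$ be the fiber of $\map(U_\bullet,H_\bullet)\to\map(U,|H_\bullet|)$. The functor $R$ takes cofiber sequences to fiber sequences. For $U=\Delta^n/\partial\Delta^n$, the skeletal sequence is zero before stage $n$ and constant at $S^n$ from then on. So $R(U)$ is the fiber of $\Sigma^{-n}\sk_nH\to\Sigma^{-n}|H_\bullet|$. This is connective, because $|H_\bullet|/\sk_nH$ is $(n+1)$-connective. By induction on cells, $R(U)$ is connective for every finite $U$.

The given map comes from $\pi_0R(U)$. The fiber of $R(CU)\to R(U)$ is the connective spectrum $R(\Sigma U)$, so $\pi_0R(CU)\to\pi_0R(U)$ is onto.
\end{proof}


\section{Monoids That Remember an Extension}\label{monoid_sect}

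\subsection{The construction}

Throughout this section $k$ is a ground ring, and $\Pi$ is a finite nilpotent based monoid with identity $e$ and zero $o$. We assume given an element $z\ne e,o$ of $\Pi$ such that $za=az=o$ for all $a\neq e$, and such that $z$ is not a product of two elements different from $e$. All $\Pi$-sets in this section are finite, and $z$ acts on them as zero.

\begin{defn}
For a $\Pi$-set $Y$, let
\[
M(Y)=\{1\}\sqcup(\Pi\vee Y).
\]
Here $1$ is a new identity. Products of an element of $\Pi$ with an element of $\Pi\vee Y$ are given by the multiplication and the action. Finally $ym=o$ for $y\in Y$ and $m\ne1$.
\end{defn}

This product is associative. Indeed, a triple product of elements other than $1$ is $o$ in both bracketings unless its first two factors lie in $\Pi$.

\begin{prop}\label{depends}
If $k\{Y\}\simeq k\{Y'\}$ as $k\{\Pi\}$-modules, then $k[M(Y)]\simeq k[M(Y')]$ as associative $k$-algebras.
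\end{prop}

\begin{proof}
The augmentation and the map collapsing $o$ give an equivalence of algebras $k[M(Y)]\simeq k\times k\{M(Y)\}$. Give $M_0=\{1\}\sqcup\Pi$ weight $0$ and $Y$ weight $1$. Then $k\{M(Y)\}$ is a nonnegatively graded algebra. The canonical map to it from the tensor algebra of the $k\{M_0\}$-bimodule $k\{Y\}$ is an equivalence in weights $0$ and $1$. Discarding weights $\ge2$ is a monoidal localization of graded modules, so $k\{M(Y)\}$ is determined by this bimodule.

The bimodule is in turn determined by the left $k\{\Pi\}$-module $k\{Y\}$. It is obtained by restricting on the left along the map $M_0\to\Pi$ that sends $1$ to $e$, and on the right along the map $M_0\to\{o,1\}$ that sends $\Pi$ to $o$.
\end{proof}

\subsection{Recognizing the projective modules}

Put $M=M(Y)$. The elements $o$, $e-o$ and $1-e$ are orthogonal idempotents of $\bbZ M$ with sum $1$. The corresponding summands of $k[M]$ are
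\[
P_0=k,\qquad P_1=k\{\Pi\},\qquad P_2=k\{M/\Pi\},
\]
because $Mo=\{o\}$ and $Me=\Pi$. The indicator functions of $M$, $\{1,e\}$ and $\{1\}$ define a ring map $\bbZ M\to\bbZ^3$ that takes these idempotents to the standard basis. Its kernel $\mfn$ is spanned by the elements $m-o$ with $m\ne1,e$, and is nilpotent. Likewise $\bbZ\{\Pi\}\to\bbZ$ has a nilpotent kernel, which we also call $\mfn$.

We call $P_0$, $P_1$ and $P_2$ the \emph{standard projectives} over $k[M]$. The standard projective over $k\{\Pi\}$ is the free module of rank one.

\begin{lemma}\label{nakayama}
Let $R$ be $k[M]$ or $k\{\Pi\}$, and let $T$ be a compact $R$-module. Suppose that for every prime $p$ the complex $\bbF_p\otimes_kT$ is a shift of an indecomposable projective $(\bbF_p\otimes_kR)$-module. Then $T$ is a shift of a standard projective.
\end{lemma}

\begin{proof}
Put $\overline R=\pi_0R/\mfn$. If the lowest nonzero homotopy group of a bounded below module $T'$ is $\pi_aT'$, then that of $\overline R\otimes_RT'$ is $\pi_aT'/\mfn\pi_aT'$, in the same degree. This quotient is nonzero because $\mfn$ is nilpotent.

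Now $\overline R\otimes_RT$ is a perfect complex of abelian groups whose reduction modulo each prime has one-dimensional total homology. So it is a copy of $\bbZ$ in a single degree $a$, belonging to one factor of $\overline R$. Lift a generator to a map $\Sigma^aP\to T$, where $P$ is the corresponding standard projective. The cofiber is bounded below and is killed by $\overline R\otimes_R-$. Hence it is zero.
\end{proof}

\begin{lemma}\label{recognize}
Let $T$ be a compact module with $[T,\Sigma^jT]=0$ for all $j>0$.
\begin{enumerate}
\item[(a)] If $T$ is a $k[M]$-module and $[T,T]\cong\bbZ$, then $T$ is a shift of $P_0$ or $P_2$. Conversely, these modules satisfy the hypotheses.
\item[(b)] If $T$ is a $k\{\Pi\}$-module and $[T,T]\cong\bbZ\{\Pi\}$ as an abelian group, then $T$ is a shift of $k\{\Pi\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a prime $p$. Represent $\bbF_p\otimes_kT$ by a minimal complex $\overline T$, that is, a bounded complex of finitely generated projectives whose differential vanishes modulo the radical. The radical is the image of $\mfn$. Since $T$ is compact,
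\[
\map(\overline T,\overline T)\simeq\bbF_p\otimes_k\map(T,T).
\]
By hypothesis $\map(T,T)$ is connective. So $[\overline T,\Sigma^j\overline T]=0$ for $j>0$, and $[\overline T,\overline T]=[T,T]/p$.

For (a), suppose that $\bbF_p\otimes_kP_1$ is a summand of some term of $\overline T$. Let $\zeta$ be right multiplication by $z-o$ on this summand, and zero on a complement and in all other degrees. Since $z-o$ annihilates $\mfn$ on both sides, $\zeta$ is a chain map with $\zeta^2=0$. The ring $[\overline T,\overline T]$ is the field $\bbF_p$, so $\zeta$ is null-homotopic.

Extend scalars along the homomorphism $\bbF_pM\to\bbF_p[z]/(z^2)$ that sends $1$ and $e$ to $1$, sends $z$ to $z$, and sends the rest of $M$ to $0$. Then $\zeta$ becomes an endomorphism of a finite complex of free modules with Lefschetz trace $\pm z\neq0$. This is impossible for a null-homotopic map.

So only the reductions of $P_0$ and $P_2$ occur in $\overline T$. There are no nonzero radical maps among these, so the differential is zero. As $[\overline T,\overline T]$ is one-dimensional, $\overline T$ consists of a single indecomposable summand. Now apply Lemma~\ref{nakayama}. The converse holds because $\map(P_i,P_i)\simeq k$ for $i=0,2$.

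For (b), the algebra $\bbF_p\{\Pi\}$ is local, so the terms of $\overline T$ are free. Suppose that its extreme nonzero terms lie in cohomological degrees $a<b$. Any map $\overline T{}^a\to\overline T{}^b$ defines a chain map $\overline T\to\Sigma^{b-a}\overline T$. If we choose it nonzero modulo the radical, it is not null-homotopic, by minimality. This is a contradiction, so $\overline T$ has a single term. That term has rank one by the dimension of $[\overline T,\overline T]$, and Lemma~\ref{nakayama} applies again.
\end{proof}

\begin{prop}\label{twist}
Let $Y$ and $Y'$ be nonzero $\Pi$-sets. Suppose that the triangulated categories $\ho\,\Mod(k[M(Y)])$ and $\ho\,\Mod(k[M(Y')])$ are equivalent. Then there is an autoequivalence $\Psi$ of $\ho\,\Mod(k\{\Pi\})$ such that $\Psi(k\{Y\})\simeq k\{Y'\}$ and $\pi_*\Psi Z\cong\pi_*Z$, as graded abelian groups, for all $Z$.
\end{prop}

\begin{proof}
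Let $\lambda:M(Y)\to\Pi$ be the homomorphism that fixes $\Pi$, sends $1$ to $e$, and sends $Y$ to $o$. Restriction $\lambda^*:\Mod(k\{\Pi\})\to\Mod(k[M(Y)])$ has the right adjoint $\lambda_*=\map(P_1,-)$, and $\pi_*\lambda_*T=(e-o)\pi_*T$. It follows that $\lambda^*$ is fully faithful, and that its image consists of the modules $T$ with $\map(P_0,T)=\map(P_2,T)=0$.

We have $\lambda_*P_0=0$. The cofiber of the inclusion $\lambda^*k\{Y\}\to P_2$ is killed by $e$, so $\lambda_*P_2\simeq k\{Y\}$. The same statements hold for $Y'$.

Let $\Phi$ be the given equivalence. By Lemma~\ref{recognize}(a), it matches the shifts of $P_0$ and $P_2$ with the shifts of their counterparts for $Y'$. It therefore restricts to a triangulated autoequivalence $\Psi$ of $\ho\,\Mod(k\{\Pi\})$, and $\Psi\lambda_*\cong\lambda_*\Phi$ by uniqueness of adjoints. By Lemma~\ref{recognize}(b), we may shift $\Phi$ so that $\Psi$ fixes $k\{\Pi\}$. Then $\Psi$ preserves homotopy groups.

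Finally, $\Psi(k\{Y\})\simeq\lambda_*\Phi P_2$ is either zero or a shift of $k\{Y'\}$. It is nonzero and its lowest homotopy group lies in degree $0$, so it is $k\{Y'\}$.
\end{proof}

\subsection{A counting argument}

We have no control over $\Psi$ beyond Proposition~\ref{twist}. Counting maps into finite modules makes this unnecessary.

\begin{prop}\label{rigid}
Let $Y_1\subseteq Y$ be an inclusion of $\Pi$-sets, and put $Y_2=Y/Y_1$ and $Y'=Y_1\vee Y_2$. Suppose that $\ho\,\Mod(k[M(Y)])$ and $\ho\,\Mod(k[M(Y')])$ are equivalent as triangulated categories. Then for every $n\geq0$, with $k'=\tau_{\le n}k$, the cofiber sequence
\[
k'\{Y_1\}\to k'\{Y\}\to k'\{Y_2\}
\]
of $k'\{\Pi\}$-modules splits.
\end{prop}

\begin{proof}
We may assume that $Y$ is nonzero. All maps below are maps of $k\{\Pi\}$-modules. Each homotopy group of $k\{\Pi\}$ is finitely generated. Hence a bounded below module $T$ with finitely generated homotopy groups has a cell structure with finitely many cells in each dimension. For such $T$, and for $Z$ bounded above, the group $[T,Z]$ is finitely generated if all $\pi_iZ$ are, and finite if all $\pi_iZ$ are.

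Fix $m\ge1$, and let $Z_0$ be the cofiber of multiplication by $m$ on $k'\{Y_1\}$. Its total homotopy is finite. Let $\mcZ$ be the set of equivalence classes of modules $Z$ with $\pi_*Z\cong\pi_*Z_0$ as graded abelian groups. This set is finite: there are finitely many $\bbZ\{\Pi\}$-module structures on each homotopy group, and finitely many choices for each Postnikov invariant.

The autoequivalence $\Psi$ of Proposition~\ref{twist} permutes $\mcZ$. Therefore
\[
\sum_{Z\in\mcZ}\#[k\{Y\},Z]=\sum_{Z\in\mcZ}\#[k\{Y'\},Z]
=\sum_{Z\in\mcZ}\#[k\{Y_1\},Z]\cdot\#[k\{Y_2\},Z].
\]
On the other hand, the exact sequence
\[
[k\{Y_2\},Z]\to[k\{Y\},Z]\to[k\{Y_1\},Z]
\]
shows that each term of the first sum is at most the corresponding term of the last. So equality holds term by term, and the second arrow is onto for every $Z\in\mcZ$. In particular the canonical map $k\{Y_1\}\to Z_0$ extends over $k\{Y\}$.

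This says that the composite
\[
\Sigma^{-1}k\{Y_2\}\to k\{Y_1\}\to k'\{Y_1\}
\]
is divisible by $m$. It lies in a finitely generated abelian group, and $m$ was arbitrary, so it is zero. Its adjoint is the connecting map of the sequence over $k'$.
\end{proof}


\section{From Stable Maps to Pairs of Monoids}\label{real_sect}

\subsection{Splitting a mapping cone}

\begin{defn}
Let $\mcA$ be a finite nilpotent based category. A map of $\mcA$-spaces
\[
f:K\wedge U\to W
\]
is \emph{admissible} if $K$ is a finite $\mcA$-set, $U$ is a finite space, $W$ is a finite $\mcA$-space, and for some $d$ we have $\dim W\le d$ and $\widetilde H_i(U;\bbZ)=0$ for all $i\le d$.
\end{defn}

An admissible map vanishes over $\bbZ$, since its source is stably $(d+1)$-connective and $\bbZ\otimes W$ has homotopy only in degrees $\le d$. Fix an admissible $f$, and let
\[
C=W\cup_f(K\wedge CU),\qquad C'=W\vee(K\wedge\Sigma U).
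\]
Note that $C/W=K\wedge\Sigma U$. The next result improves a stable null-homotopy of $f$ to a splitting of simplicial objects.

\begin{prop}\label{levelwise}
If $f$ vanishes over a ground ring $k$, then $k\otimes C_\bullet\simeq k\otimes C'_\bullet$ as simplicial objects of $\Mod_k(\mcA)$.
\end{prop}

\begin{proof}
Let $H_\bullet=\map_\mcA(K,k\otimes W_\bullet)$. This simplicial spectrum is obtained from $W_\bullet$ by an exact functor, and $\dim W\le d$. So $N_nH=0$ for $n>d$, and
\[
|H_\bullet|\simeq\sk_dH\simeq\map_\mcA(K,k\otimes W).
\]
The normalized terms of $\tau_{<0}H_\bullet$ vanish above $d$ and have homotopy only in negative degrees. Hence $|\tau_{<0}H_\bullet|$ has homotopy only in degrees less than $d$.

By adjunction, $f$ gives a map $U_\bullet\to H_\bullet$. Each $\Sigma^\infty U_n$ is connective, so this lifts to a map $\tilde f:U_\bullet\to\tau_{\ge0}H_\bullet$. By hypothesis $|\tilde f|$ becomes null in $|H_\bullet|$, so it factors through $\Sigma^{-1}|\tau_{<0}H_\bullet|$. Since $\Sigma^\infty U$ is $(d+1)$-connective, $|\tilde f|$ is null.

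By Lemma~\ref{cellular}, $\tilde f$ extends over $(CU)_\bullet$. Taking adjoints, we find that $(K\wedge U)_\bullet\to k\otimes W_\bullet$ extends over $(K\wedge CU)_\bullet$. So the unit $W_\bullet\to k\otimes W_\bullet$ extends over the pushout $C_\bullet$. Its $k$-linear extension is a retraction of $k\otimes W_\bullet\to k\otimes C_\bullet$, and the claim follows.
\end{proof}

\subsection{Passing to one object}

Let $\ell=\dim U+1$, and let $I$ be the opposite of the category of injective monotone maps among $[0],\dots,[\ell]$. The based category $\mcJ=\mcA\wedge I_+$ is finite and nilpotent, and $\Mod_k(\mcJ)\simeq[I,\Mod_k(\mcA)]$. Every $\mcA$-space restricts to a $\mcJ$-set.

Define a based monoid $\Pi$ as follows. Its elements are a zero $o$, an identity $e$, an element $z$, and the nonzero non-identity morphisms of $\mcJ$. The product of two morphisms is their composite if that is defined and nonzero, and is $o$ otherwise. The product of $z$ with anything other than $e$, in either order, is $o$. Then $\Pi$ satisfies the assumptions of Section~\ref{monoid_sect}. Let $\kappa:\mcJ\to\Pi$ be the evident based functor, which sends all identities to $e$.

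For a $\mcJ$-set $Z$, put $\widehat Z=\bigvee_jZ(j)$, the wedge over the objects of $\mcJ$. This is a $\Pi$-set. A non-identity morphism $j\to j'$ acts as given on $Z(j)$ and as zero on the other summands, and $z$ acts as zero. The same formula applies to diagrams of $k$-modules and preserves objectwise equivalences. The inclusions and projections
\[
Z(j)\to\widehat Z\to Z(j)
\]
are maps of $\mcJ$-sets $Z\to\kappa^*\widehat Z\to Z$. They exhibit $Z$ as a retract of $\kappa^*\widehat Z$, naturally in $Z$.

We now define two finite monoids
\[
M_f=M(\widehat C),\qquad M'_f=M(\widehat{C'}).
\]
Their multiplication tables can be computed from $f$.

\begin{thm}\label{realization}
Let $f$ be admissible and let $k$ be a ground ring.
\begin{enumerate}
\item[(a)] If $f$ vanishes over $k$, then $k[M_f]\simeq k[M_f']$ as associative $k$-algebras. In particular, $\bbZ M_f\cong\bbZ M_f'$ for every admissible $f$.
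\item[(b)] If $\ho\,\Mod(k[M_f])$ and $\ho\,\Mod(k[M'_f])$ are equivalent as triangulated categories, then $f$ vanishes over $\tau_{\le n}k$ for every $n\geq0$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), restrict the equivalence of Proposition~\ref{levelwise} to $\mcJ$ and take the wedge over all objects. This gives $k\{\widehat C\}\simeq k\{\widehat{C'}\}$ as $k\{\Pi\}$-modules, and Proposition~\ref{depends} applies.

For (b), put $k'=\tau_{\le n}k$ and apply Proposition~\ref{rigid} to $\widehat W\subseteq\widehat C$. Restrict the resulting splitting along $\kappa$. A retract of a split epimorphism is a split epimorphism, so $k'\otimes C_\bullet\to k'\otimes(C/W)_\bullet$ has a section as a map of $I$-diagrams in $\Mod_k(\mcA)$.

Write $\|-\|_\ell$ for the homotopy colimit over $I$. It is the $\ell$-skeleton of the fat realization, and it maps naturally to the ordinary realization. Since $\dim\Sigma U\le\ell$, cellular approximation gives a homotopy section of $\|\Sigma U\|_\ell\to|\Sigma U|$. Smashing with $K$ gives a section of $\|C/W\|_\ell\to C/W$ in $\Mod(\mcA)$. The composite
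\[
k'\otimes C/W\to k'\otimes\|C/W\|_\ell\to k'\otimes\|C\|_\ell\to k'\otimes C
\]
is then a section of the quotient map. So the connecting map $\pm\Sigma(k'\otimes f)$ is null.
\end{proof}

\begin{example}
Let $\mcA$ be the based monoid $\{0,1\}$, let $K=S^0$, and let $f$ be a simplicial model of the Hopf map $S^3\to S^2$ with two-dimensional target. Then $M_f$ and $M'_f$ have isomorphic categories of diagrams in every abelian category, and their monoid rings even agree over the complex cobordism spectrum $MU$. Their categories of diagrams of spectra are not Quillen equivalent.
\end{example}


\section{The Category of a Turing Machine}\label{machine_sect}

\subsection{An automaton}

We use Turing machines with one tape, whose squares are numbered $0,1,2,\dots$. Square $0$ carries a mark, which is never erased and never written elsewhere. The head starts on square $0$ of an otherwise blank tape, moves at most one square at each step, and never moves left from the mark. Once the halting state is reached, nothing changes. The set of such machines that never halt is not recursively enumerable.

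Fix a machine $\TM$. Let $\Omega$ be the finite set of descriptions of a square: a tape symbol, together with the internal state if the head is present. Let $\square\in\Omega$ be the blank. The configuration at time $i$ is a sequence $\gamma_i:\bbZ\to\Omega$, where we put $\gamma_i(j)=\square$ for $j<0$. Note that $\gamma_i(j)=\square$ for $j>i$, and that $\gamma_i(j)$ is marked exactly when $j=0$. From $\TM$ one reads off a function $\rho:\Omega^3\to\Omega$ such that
\[
\gamma_{i+1}(j)=\rho\bigl(\gamma_i(j-1),\gamma_i(j),\gamma_i(j+1)\bigr).
\]
Since the head never leaves the tape, we may require that $\rho(b,c,q)=\rho(b,c,\square)$ whenever $q$ is marked.

We now describe a device with finite memory that reads a stream of symbols, erases every second block between marks, and applies $\rho$. Its set of memory states is $X=\bbZ/2\times\Omega\times\Omega$. Given an input $q\in\Omega$ and $x=(a,b,c)\in X$, let $a'=a+1$ if $q$ is marked and $a'=a$ otherwise. Let $\bar q=q$ if $a'=0$ and $\bar q=\square$ otherwise. The new memory and the output are
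\[
q\cdot x=(a',c,\bar q),\qquad q|x=\rho(b,c,\bar q).
\]
Put $Q=\Omega\sqcup\{\iota\}$, with $\iota\cdot x=x$ and $\iota|x=\iota$. Let $Q_0\subseteq Q$ consist of $\iota$ and of all symbols that do not show the head in a non-halting state.

Each $q\in Q$ acts on each based set $X^n_+$ of words of length $n$. It fixes the empty word if $q\in Q_0$ and sends it to the basepoint otherwise, and recursively
\[
q(xw)=(q\cdot x)\,\bigl((q|x)(w)\bigr).
\]
Here a letter followed by the basepoint is the basepoint. The element $\iota$ acts as the identity. We are interested in the action of $\sigma=\gamma_0(0)$.

\begin{lemma}\label{automaton}
If $\TM$ has not halted by time $n$, then $\sigma$ acts nilpotently on $X^n_+$. If $\TM$ has halted by time $n$, then $\sigma^{2^n}(w)=w$ for some $w\in X^n$.
\end{lemma}

\begin{proof}
A \emph{run} on an input $(q_t)_{t\in\bbZ}$ is a sequence $(x_t)_{t\in\bbZ}$ in $X$ with $x_{t+1}=q_t\cdot x_t$. Its output is the sequence $(q_t|x_t)$. Reading words letter by letter, we see that a two-sided orbit of $\sigma$ in $X^n$ is the same as a chain of $n$ runs with the following properties. The initial stream is constant at $\sigma$, each run reads the output of the previous one, and the final stream takes values in $Q_0$.

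For $m>i$, let $\gamma_i^{(m)}$ be the $m$-periodic sequence that agrees with $\gamma_i$ on $\{0,\dots,m-1\}$. The initial stream is $\gamma_0^{(1)}$. Suppose that the input of a run is a translate of $\gamma_i^{(2^i)}$, and put $m=2^{i+1}$. A run is determined by its first coordinate at one time, which may be chosen freely. So there are two runs, and both are $m$-periodic. In either one, every second block of the input is erased, so $(\bar q_t)$ is a translate of $\gamma_i^{(m)}$. The output at time $t$ is $\rho(\bar q_{t-2},\bar q_{t-1},\bar q_t)$.

Applying $\rho$ to $\gamma_i^{(m)}$ gives $\gamma_{i+1}^{(m)}$. This needs checking only at the ends of a period. At position $0$ the left neighbor is $\gamma_i(m-1)=\square$, because $m-1>i$. At position $m-1$ the right neighbor is marked, so $\rho$ treats it as $\square=\gamma_i(m)$. Hence the output is a translate of $\gamma_{i+1}^{(2^{i+1})}$.

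By induction, chains of $n$ runs starting from the constant stream exist, all of them are $2^n$-periodic, and the final stream is always a translate of $\gamma_n^{(2^n)}$. This stream takes values in $Q_0$ exactly when $\TM$ has halted by time $n$. In that case we obtain the required word $w$. Otherwise $\sigma$ has no periodic point in the finite set $X^n$, so it is nilpotent.
\end{proof}

\subsection{The category and its modules}

Let $\mcQ$ be the based category with two objects $0$ and $1$ whose nonzero non-identity morphisms are the elements $q:0\to1$ of $Q$. Let $\mcA$ be obtained from $\mcQ$ by adjoining, for each $x\in X$, an endomorphism $x$ of each object, subject to
\[
x\circ x'=0,\qquad q\circ x=(q\cdot x)\circ(q|x).
\]
Explicitly, $\mcA(i,i)=(\{1\}\sqcup X)_+$ for $i=0,1$, and $\mcA(1,0)$ is zero. The set $\mcA(0,1)$ is the free left $\mcA(1,1)$-set on $Q$, and the second relation defines the right action on it. Thus $\mcA$ is finite and nilpotent.

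Sending $X$ to zero gives a retraction $\mcA\to\mcQ$. We use it to regard $\mcQ$-sets and $\mcQ$-modules as objects over $\mcA$, and call this \emph{inflation}.

Let $K_n$ be the $\mcQ$-set with $K_n(0)=K_n(1)=X^n_+$ and with the action of $Q$ described above. Let $\widetilde K_n$ be the $\mcA$-set induced from it. As a $\mcQ$-set it is $K_n\vee K_{n+1}$. A letter $x$ sends a word $w$ of length $n$ to $xw$, and kills $K_{n+1}$. So there are cofiber sequences
\[
K_{n+1}\to\widetilde K_n\to K_n\xrightarrow{\ \partial\ }\Sigma K_{n+1}
\]
in $\Mod(\mcA)$.

\begin{lemma}\label{splitting}
For every $T\in\Mod(\mcQ)$ there is a short exact sequence
\[
0\to\pi_*\map_\mcA(\Sigma K_{n+1},T)\xrightarrow{\partial^*}\pi_*\map_\mcA(K_n,T)\to\pi_*\map_\mcQ(K_n,T)\to0.
\]
The second map is restriction, and it is split by inflation.
\end{lemma}

\begin{proof}
Each $\mcA(-,i)$ is a finite wedge of copies of $\mcQ(-,i)$ as a right $\mcQ$-set. So induction preserves objectwise equivalences, and $\widetilde K_n$ is also the derived induction of $K_n$. Hence $\map_\mcA(\widetilde K_n,T)\simeq\map_\mcQ(K_n,T)$. Under this equivalence, the map $\widetilde K_n\to K_n$ induces restriction. Inflation is a section of restriction, so the long exact sequence breaks up as claimed.
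\end{proof}

We define three more $\mcQ$-sets. Let $E(0)=Q_+$ and $E(1)=S^0$. The morphism $q$ sends the element $q'\in Q$ to the non-basepoint exactly when $q=q'$ or $(q,q')=(\iota,\sigma)$. Let $L\subset E$ be obtained by deleting the element $\iota$ from $E(0)$. Let $D=E/L$, so that $D(0)=S^0$ and $D(1)$ is a point. We have a cofiber sequence
\[
L\to E\to D\xrightarrow{\ h\ }\Sigma L.
\]
Let $g_n:K_n\to D$ send every word of $K_n(0)$ to the non-basepoint.

\begin{lemma}\label{detect}
Let $J$ be a spectrum.
\begin{enumerate}
\item[(a)] If $\TM$ has not halted by time $n$, then $\map_\mcQ(K_n,L\otimes J)=0$.
\item[(b)] Suppose that $\TM$ has halted by time $n$, and let $\beta\in\pi_jJ$. If the class $hg_n\otimes\beta\in\pi_{j-1}\map_\mcQ(K_n,L\otimes J)$ is zero, then $2^n\beta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mcQ$ is free on a quiver, $\map_\mcQ(K_n,T)$ is the fiber of the difference map
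\[
\map(X^n_+,T(0))\times\map(X^n_+,T(1))\to\prod_{q\in Q}\map(X^n_+,T(1)).
\]
Let $G$ be the group of based functions $X^n_+\to\pi_jJ$. For $T=E\otimes J$, the difference map on $\pi_j$ is a homomorphism $G^Q\times G\to G^Q$. It sends $((\psi_q),\varphi)$ to the element with components
\[
\psi_q-\varphi\circ q\quad(q\ne\iota),\qquad\psi_\iota+\psi_\sigma-\varphi\quad(q=\iota).
\]
This is onto for every $j$. Its kernel is parametrized by $\varphi$, and on the kernel $\psi_\iota=\varphi-\varphi\circ\sigma$. Hence the map
\[
\pi_j\map_\mcQ(K_n,E\otimes J)\to\pi_j\map_\mcQ(K_n,D\otimes J)
\]
is the endomorphism $\varphi\mapsto\varphi-\varphi\circ\sigma$ of $G$.

In case (a), $\sigma$ is nilpotent by Lemma~\ref{automaton}, so this endomorphism is invertible for every $j$. In case (b), the class $g_n\otimes\beta$ is the function with constant value $\beta$ on $X^n$. By exactness it equals $\varphi-\varphi\circ\sigma$ for some $\varphi$. Take $w$ as in Lemma~\ref{automaton} and add up the values at $w,\sigma(w),\dots,\sigma^{2^n-1}(w)$. The sum telescopes, giving $2^n\beta=0$.
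\end{proof}


\section{The Obstruction Map}\label{obstruction_sect}

\subsection{A finite model for a geometric series}\label{fixed_data}

Nothing in this subsection depends on the machine. By a theorem of Adams \cite[Theorem 1.7]{Ad}, for large $m$ the Moore space $S^m\cup_3e^{m+1}$ receives a map from its fourfold suspension that induces an isomorphism on reduced complex $K$-theory. Fix such an $m\ge2$, a finite simplicial model $V$ of the Moore space, and such a map $v:\Sigma^4|V|\to|V|$. We write $v^j$ for its iterates.

Let $\Lambda=\{0,1,\epsilon\}$ be the based monoid with $\epsilon^2=0$. We regard spaces as $\Lambda$-spaces on which $\epsilon$ acts as zero. The cofiber sequence of $\Lambda$-sets $S^0\xrightarrow{\epsilon}\Lambda\to S^0$ has a connecting map $t:S^0\to\Sigma S^0$ in $\Mod(\Lambda)$. Let $s$ be the composite
\[
s:V\xrightarrow{\ t^4\otimes1\ }\Sigma^4V\xrightarrow{\ v\ }V
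\]
in $\Mod(\Lambda)$. The underlying map of spectra of $t$ is null, so the same is true of $s$. Hence $1+s$ is an equivalence. Its inverse $u$ satisfies
\begin{equation}\label{series}
u=1-us.
\end{equation}

\begin{lemma}\label{cospan}
There is a finite $\Lambda$-space $W_0$ with maps of $\Lambda$-spaces $i_0,i_1:V\to W_0$ that are equivalences in $\Mod(\Lambda)$ and satisfy $i_1^{-1}i_0=u$.
\end{lemma}

\begin{proof}
Consider morphisms in $\ho\,\Mod(\Lambda)$ between finite $\Lambda$-spaces. Call one \emph{finitary} if it has the form $j^{-1}i$, where $i$ and $j$ are maps of finite $\Lambda$-spaces with a common target and $j$ is a weak equivalence. Finitary morphisms are closed under wedges and under smashing with a finite space. They are also closed under composition: given cospans $Z\to A\leftarrow Z'$ and $Z'\to A'\leftarrow Z''$, take the double mapping cylinder of $A\leftarrow Z'\to A'$ as the new target.

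The map $t$ is finitary, being the zigzag $S^0\leftarrow\Lambda\cup_\epsilon CS^0\to\Sigma S^0$. By simplicial approximation, so is any based continuous map between realizations of finite spaces. This applies to $v$. It also applies to a pinch map $|V|\to|V|\vee|V|$, which exists because the Moore space is a suspension. The composite of the pinch map, $1\vee s$ and the fold map is $1+s$. So $1+s$ is finitary, say $1+s=i_0^{-1}i_1$. Then $i_1$ is a stable equivalence and $i_1^{-1}i_0=u$.
\end{proof}

Put $d=\max(\dim W_0,\dim V+1)$, and choose $r\ge1$ with $m+4r>d$. By simplicial approximation there are a subdivision $U$ of $S^{4r}\wedge V$ and a simplicial map $v':U\to V$ representing $v^r$. Then $\widetilde H_i(U;\bbZ)=0$ for $i\le d$. We fix $V$, $W_0$, $i_0$, $i_1$, $U$ and $v'$ once and for all.

\subsection{The map attached to a machine}

Let $\mcA$ be the category of Section~\ref{machine_sect}. For a $\Lambda$-space or $\Lambda$-module $Z$, let $Z^\flat$ be the diagram over $\mcA$ with value $Z$ at $0$ and zero at $1$, on which every $x\in X$ acts as $\epsilon$. This defines an exact functor $\Mod(\Lambda)\to\Mod(\mcA)$. We have $(S^0)^\flat=D$ and $V^\flat=D\wedge V$, and we keep the names $t,s,u,i_0,i_1$ for the images of these maps.

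There is a map of $\mcA$-sets $\widetilde K_n\to\Lambda^\flat$ which, at the object $0$, sends words of length $n$ to $1$ and words of length $n+1$ to $\epsilon$. It restricts to $g_{n+1}$ on $K_{n+1}$ and induces $g_n$ on the quotient. By naturality of connecting maps,
\begin{equation}\label{shift}
t\circ g_n=\Sigma g_{n+1}\circ\partial.
\end{equation}

\begin{defn}
Let $W$ be the mapping cone of the composite $E\wedge V\to D\wedge V\xrightarrow{i_1}W_0^\flat$. The \emph{obstruction map} of $\TM$ is
\[
f_\TM:K_0\wedge U\xrightarrow{\ g_0\wedge v'\ }D\wedge V\xrightarrow{\ i_0\ }W_0^\flat\subseteq W.
\]
\end{defn}

Since $\dim W\le d$, the map $f_\TM$ is admissible. In the next statement $KU$ is the periodic complex $K$-theory spectrum.

\begin{prop}\label{halting}
The obstruction map has the following properties.
\begin{enumerate}
\item[(a)] If $\TM$ has not halted by time $n$, then $f_\TM$ vanishes over $\tau_{\le n}\bbS$.
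\item[(b)] If $\TM$ never halts, then $f_\TM$ vanishes over $\bbS$.
\item[(c)] Suppose that $\TM$ halts, and let $k$ be a ground ring with $k\otimes KU/3\ne0$. Then for all large $n$, the map $f_\TM$ does not vanish over $\tau_{\le n}k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k'$ be any ground ring, and put $J=\map(V,k'\otimes V)$. Composing with the unit of $k'$, we regard $v^j$ as an element of $\pi_{4j}J$. In the same way, using that $V$ is a finite spectrum, we regard the composite
\[
K_i\otimes\Sigma^{4j}V\xrightarrow{\ g_i\otimes v^j\ }D\otimes V\xrightarrow{\ u\ }D\otimes V\xrightarrow{\ h\otimes1\ }\Sigma L\otimes V
\]
as a class
\[
\theta(i,j)\in\pi_{4j-1}\map_\mcA(K_i,L\otimes J).
\]
Since $i_1$ is an equivalence, $W\simeq\Sigma L\otimes V$ in $\Mod(\mcA)$, and the inclusion of $W_0^\flat$ becomes $(h\otimes1)i_1^{-1}$. By Lemma~\ref{cospan}, $f_\TM$ becomes $(h\otimes1)u(g_0\otimes v^r)$. So $f_\TM$ vanishes over $k'$ if and only if $\theta(0,r)=0$.

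Suppose that $\TM$ has not halted by time $n$. For every spectrum $J'$, Lemmas~\ref{splitting} and \ref{detect}(a) give
\[
\map_\mcA(K_0,L\otimes J')\simeq\map_\mcA(\Sigma^{n+1}K_{n+1},L\otimes J').
\]
If $J'$ has homotopy only in degrees $\le b$, then this spectrum has homotopy only in degrees $\le b-n-1$. For $k'=\tau_{\le n}\bbS$ we may take $J'=J$ and $b=n+1$, because $\map(V,V)$ has cells only in dimensions $-1$, $0$ and $1$. As $4r-1>0$, this proves (a).

If $\TM$ never halts, the same estimate holds for all $n$, so $\map_\mcA(K_0,L\otimes J')=0$ for every bounded above $J'$. Since $L$ is a finite $\mcA$-set, $L\otimes J$ is the limit of the modules $L\otimes\tau_{\le b}J$. Hence $\map_\mcA(K_0,L\otimes J)=0$ for $k'=\bbS$. This proves (b).

For (c), equations \eqref{series} and \eqref{shift} give
\[
\theta(i,j)=hg_i\otimes v^j\ \pm\ (\partial^*)^4\,\theta(i+4,j+1).
\]
The first term on the right is inflated from $\mcQ$, and the second lies in the image of $\partial^*$. By Lemma~\ref{splitting} they lie in complementary summands, and $(\partial^*)^4$ is injective. So $\theta(i,j)=0$ implies both that $hg_i\otimes v^j=0$ over $\mcQ$ and that $\theta(i+4,j+1)=0$. By induction, if $f_\TM$ vanishes over $k'$, then
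\[
hg_{4a}\otimes v^{r+a}=0\quad\text{over $\mcQ$, for all $a\ge0$.}
\]
Fix $a$ such that $\TM$ has halted by time $4a$. Lemma~\ref{detect}(b) then gives $2^{4a}v^{r+a}=0$ in $\pi_*J$. These groups are $3$-power torsion. So if $f_\TM$ vanishes over $k'$, the composite
\begin{equation}\label{adams_power}
\Sigma^{4(r+a)}V\xrightarrow{\ v^{r+a}\ }V\to k'\otimes V
\end{equation}
is null.

For $k'=k$ this composite is not null, because $KU\otimes k\otimes v^{r+a}$ is an equivalence between nonzero spectra. Its source is finite-dimensional, and the connectivity of the fiber of $k\otimes V\to\tau_{\le n}k\otimes V$ tends to infinity with $n$. So \eqref{adams_power} is not null for $k'=\tau_{\le n}k$ once $n$ is large. This proves (c).
\end{proof}


\section{The Main Theorem}\label{main_sect}

\begin{thm}\label{main_thm}
There is an algorithm that assigns to each Turing machine $\TM$ two finite monoids $M$ and $M'$ with the following properties.
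\begin{enumerate}
\item[(a)] The rings $\bbZ M$ and $\bbZ M'$ are isomorphic.
\item[(b)] If $\TM$ never halts, then $\bbS[M]\simeq\bbS[M']$ as associative ring spectra, and $[M,\mcC]\simeq[M',\mcC]$ for every additive $\infty$-category $\mcC$.
\item[(c)] If $\TM$ halts, then $\ho[M,\Sp]$ and $\ho[M',\Sp]$ are not equivalent as triangulated categories.
\end{enumerate}
\end{thm}

\begin{proof}
Take $M=M_f$ and $M'=M'_f$ for $f=f_\TM$. The choices made in Section~\ref{fixed_data} form a finite table that does not depend on $\TM$, and we build this table into the algorithm. Every other step in the construction of $f_\TM$, $M$ and $M'$ is an explicit operation on finite sets.

Part (a) is contained in Theorem~\ref{realization}(a). Part (b) follows from Proposition~\ref{halting}(b), Theorem~\ref{realization}(a) and Lemma~\ref{all_additive}. Part (c) follows from Proposition~\ref{halting}(c) and Theorem~\ref{realization}(b), with $k=\bbS$.
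\end{proof}

Call two small categories \emph{semi-stably equivalent} if their $\infty$-categories of diagrams in $\mcC$ are equivalent for every additive $\infty$-category $\mcC$. Call them \emph{weakly stably equivalent} if their homotopy categories of diagrams of spectra are equivalent as triangulated categories. The first relation implies the second. Finite categories are given by their composition tables.

\begin{cor}\label{no_criterion}
Let $\mcR$ be a recursively enumerable set of pairs of finite categories, all of which are weakly stably equivalent. Then some semi-stably equivalent pair of finite monoids does not belong to $\mcR$.

In particular, no relation lying between semi-stable and weak stable equivalence is recursively enumerable. This remains true among pairs of finite monoids with isomorphic integral monoid rings.
\end{cor}

\begin{proof}
Suppose that $\mcR$ contained the pair $(M,M')$ of every machine that never halts. By Theorem~\ref{main_thm}(c) it contains the pair of no other machine. The machines that never halt would then be recursively enumerable.
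\end{proof}

The corollary applies to the existence of a zigzag of Quillen equivalences between categories of diagrams of symmetric spectra. It also applies to equivalence for all stable $\infty$-categories, which is the relation suggested by \cite{GS}. For $\mcR$ one may take the pairs linked by a finite chain of conjugate pairs of finite categories, enlarged by any further valid moves that an algorithm can check. One may even take all pairs whose equivalence is provable in a fixed sound, recursively axiomatized theory.

The sphere is not special here.

\begin{cor}
Let $k$ be a ground ring with $k\otimes KU/3\ne0$, such as connective $K$-theory or $MU$. The set of pairs of finite monoids with equivalent $\infty$-categories of diagrams of $k$-modules is not recursively enumerable. The same holds for equivalence of their triangulated homotopy categories, and for equivalence of their monoid rings over $k$.
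\end{cor}

\begin{proof}
By Proposition~\ref{halting} and Theorem~\ref{realization}, the pair $(M,M')$ has each of these properties exactly when $\TM$ never halts.
\end{proof}

For finite monoids $M$ and $M'$, let $\nu(M,M')$ be the least $n$ such that $(\tau_{\le n}\bbS)[M]$ and $(\tau_{\le n}\bbS)[M']$ are inequivalent as $\tau_{\le n}\bbS$-algebras, if there is such an $n$.

\begin{cor}\label{no_bound}
No computable function of $\#M+\#M'$ bounds $\nu(M,M')$ for all pairs for which it is defined.
\end{cor}

\begin{proof}
Suppose that $\TM$ first halts at time $n_0$, and let $(M,M')$ be its pair. By Proposition~\ref{halting}(c) and Theorem~\ref{realization}(b), applied to the ground ring $\tau_{\le n}\bbS$ for large $n$, the number $\nu(M,M')$ is defined. By Proposition~\ref{halting}(a) and Theorem~\ref{realization}(a), it is at least $n_0$. A computable bound would therefore solve the halting problem.
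\end{proof}

Our construction depends on nilpotent endomorphisms, which make the resolution by the modules $K_n$ infinitely long. It leaves open whether a finite criterion exists for finite EI-categories, in which every endomorphism is invertible. We also have not determined the exact degree of unsolvability of semi-stable equivalence.


\end{document}
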